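\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,float}

\newcommand{\eps}{\varepsilon}
\newcommand{\inv}[1]{\overline{#1}}
\newcommand{\lift}{\mathrm{lift}_{\mu}}
\newcommand{\half}{\tfrac12}

\floatstyle{boxed}
\newfloat{inset}{tb}{ins}
\floatname{inset}{Inset}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}
\title{Harmonious Hilbert curves and two piles of cards:\\
a simple proof of interdimensional consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haverkort's \emph{harmonious Hilbert curves} generalize Hilbert's space-filling curve in such a way
that every face of the unit hypercube that contains the origin is traversed in the order of the
curve of that face's dimension. Haverkort proved this by an induction with many cases, and asked for
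a simpler proof. This paper gives one. We show that the position of a point on the curve can be
computed with one switch and two piles of cards, one card for each coordinate. A coordinate equal to
zero gives a card that never touches the switch, so inserting zeros cannot change the order of two
points.

The other parts of Haverkort's theorem, continuity and neutral orientation, are proved as well. In
addition, the argument shows that consistency holds under the tie-breaking rule used in practice,
a point that had been left open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Space-filling curves}
Peano~\cite{Peano} discovered that the unit interval can be mapped continuously onto the unit square,
and Hilbert~\cite{Hilbert} gave such a map that recursively visits the square one quadrant at a time.
In this paper, a $d$-dimensional space-filling curve is a continuous map $f$ from $[0,1]$ onto
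$[0,1]^d$. Hilbert's construction can be carried over to $d \geq 3$ in a great many
ways~\cite{Alber,Butz,Haverkort3D}, so one may ask for a version with additional properties.

\paragraph{The goal: a simple proof of interdimensional consistency}
Motivated by an application to R-trees~\cite{Haverkort4D}, Haverkort~\cite{Harmonious} looked for a
family of curves, one in each dimension, that agree with each other on the faces through the origin.
Since a curve passes through some points more than once, this requirement must be phrased with care.
A \emph{valid ordering} of $f$ is a map $\inv{f}: [0,1]^d \to [0,1]$ with $f(\inv{f}(p)) = p$ for
all~$p$.\footnote{This is the meaning given in Section~7 of~\cite{Harmonious}. Section~1 of that paper
calls $\inv{f}$ a bijection; it is a bijection onto its image.}
For $d' < d$, a strictly increasing map $\mu: \{0,\ldots,d'-1\} \to \{0,\ldots,d-1\}$ and a point
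$p = (p_0,\ldots,p_{d'-1})$, let $\lift(p)$ be the $d$-dimensional point that has $p_i$ in position
$\mu(i)$ and zeros elsewhere.

\begin{definition}[\cite{Harmonious}]\label{def:consistent}
Curves $f_1, f_2, \ldots$ of dimensions $1, 2, \ldots$ are \emph{interdimensionally consistent} if,
whenever we are given $d' < d$, a map $\mu$ as above, and a valid ordering $\inv{f'}$ of $f_{d'}$, we
can find a valid ordering $\inv{f}$ of $f_d$ such that for all $p, q \in [0,1]^{d'}$:
\begin{equation}\label{eq:goal}
\inv{f'}(p) < \inv{f'}(q) \quad\Longleftrightarrow\quad \inv{f}(\lift(p)) < \inv{f}(\lift(q)).
\end{equation}
\end{definition}

The main result of Haverkort's paper is that his \emph{harmonious Hilbert curves} have this property,
and that they have \emph{neutral orientation}: deep in the recursion, all permutations of the axes
become equally frequent~\cite[Theorem~2]{Harmonious}. The hard part is consistency. The recursion
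does not preserve the set of faces through the origin, so his induction has to cover $2d-1$ facets,
of which $d-1$ carry a mirrored curve. It takes a lemma on removing digits from Gray codes, three
cases to show that the remaining facet is never reached, and five cases to match the reflections in
dimensions $d$ and $d-1$. Haverkort found the outcome difficult to check and posed a simpler proof as
an open problem~\cite[Section~7]{Harmonious}. The curves reappear in his later
work~\cite{Haverkort3D,Sixteen}, but we know of no other proof for arbitrary~$d$.

\paragraph{The results}
We prove the entire theorem from the definition of the curves. The only substantial step is
Lemma~\ref{lem:game}, which says that a certain card game computes the positions of a point on the
curve. That lemma concerns a single dimension and does not mention faces. Consistency can then be read
off from the rules of the game, for all $d'$ and $\mu$ at once. Haverkort's description of the
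mirrored facets follows in a few lines, and so does consistency under his tie-breaking rule.

Several ingredients are not new. Haverkort himself observed that the comparison algorithms for
Peano-type curves are unaffected by a zero coordinate, but he did not obtain such an argument for the
harmonious Hilbert curves~\cite[Sections 4.2 and~7]{Harmonious}. His algorithm for the latter carries
a parity bit from level to level, and it rests on the facts that we prove again in
Lemma~\ref{lem:reflections}~\cite[Section~5.2]{Harmonious}. Taking the running parity of Gray-coded
coordinates is the principle of Faloutsos's discontinuous Double-Gray-code
traversal~\cite{Faloutsos,Sixteen}; Skilling~\cite{Skilling} applies a single Gray code to the whole
index of a Hilbert curve; and it is classical that the tent map generates the Gray code of a real
number. What we add is the observation that \emph{all} remaining reflections can be turned into two
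unconditional parity changes per level, which are not attached to any coordinate.

\paragraph{How to read this paper}
Section~\ref{sec:definitions} defines the curves. Section~\ref{sec:toolbox} contains the two lemmas,
and Section~\ref{sec:hilbert} states and proves the theorem. Section~\ref{sec:extras}, on back faces
and tie-breaking, is not needed for that proof. Section~\ref{sec:discussion} lists some questions
that remain.

\section{Describing the harmonious Hilbert curves}
\label{sec:definitions}

\subsection{Numerical description}
The following definition is that of~\cite[Sections 2.3 and~5.1]{Harmonious}. Fix $d \geq 1$ and let
$U = [0,1]^d$. We identify strings of $d$ binary digits with vertices of $U$, write $e_i$ for the
string whose only 1 is in position $i \in \{0,\ldots,d-1\}$, and write $\oplus$ for digitwise addition
modulo~2. A \emph{rank} is a binary number $r = r_0 \ldots r_{d-1}$, where $r_0$ is the most
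significant digit. Each rank comes with the following data.
\begin{itemize}
\item The \emph{location} $c(r)$ is the binary reflected Gray code of $r$, that is,
$c_i(r) = r_{i-1} \oplus r_i$, with $r_{-1} = 0$.
\item The \emph{permutation} $a(r)$ is given by its inverse. The list
$\inv{a}_0(r),\ldots,\inv{a}_{d-1}(r)$ consists of the indices $i$ with $r_i \neq r_{d-1}$ in
decreasing order, followed by the indices $i$ with $r_i = r_{d-1}$ in decreasing order. Thus $a_i(r)$
is the position of $i$ in this list. We write $k(r)$ for the first entry, $\inv{a}_0(r)$.
\item The \emph{reflections} are $m(0) = 0$ and, for $r > 0$,
\[m_i(r) = c_i(r-1) \ \hbox{ for $i < d-1$}, \qquad m_{d-1}(r) = 1 - c_{d-1}(r).\]
\end{itemize}
Together they define a similarity $\tau(r)$ from $U$ onto the subcube $S(r) = \half(c(r) + U)$:
\begin{equation}\label{eq:tau}
p = \tau(r)(q) \quad\Longleftrightarrow\quad
2p_i = c_i(r) + \bigl|m_i(r) - q_{a_i(r)}\bigr| \ \hbox{ for all $i$}.
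\end{equation}

\subsection{Cells, addresses and orientations}
\label{sec:cells}
For a sequence of ranks $R = r^1 \ldots r^\ell$, let $\tau(R) = \tau(r^1) \circ \cdots \circ
\tau(r^\ell)$ and $S(R) = \tau(R)(U)$. The cubes $S(R)$ are the \emph{cells} of level $\ell$. They tile
$U$, and they are visited in the lexicographic order of the sequences~$R$. An infinite binary string
$w = r^1 r^2 \ldots$ is an \emph{address} of $p$ if $p \in S(r^1 \ldots r^\ell)$ for every $\ell$.
Every infinite string is an address of exactly one point, and every point has an address. The
\emph{harmonious Hilbert curve} $f_d$ maps the number with binary expansion $0.w$ to the point with
address~$w$.

The construction is \emph{vertex-continuous} if consecutive cells intersect, on every level. We check
this in Section~\ref{sec:continuity}. It implies that $f_d$ is well defined and continuous: if
$|0.w - 0.w'| < 2^{-d\ell}$, then $w$ and $w'$ select equal or consecutive cells of level $\ell$, so
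their points differ by at most $2^{1-\ell}$ in each coordinate.

The map $\tau(R)$ takes axis $j$ to axis $\pi_R(j)$, where
$\pi_R = \inv{a}(r^1) \circ \cdots \circ \inv{a}(r^\ell)$. The curve has \emph{neutral orientation}
if, for a uniformly random sequence $R$ of $\ell$ ranks, the distribution of $\pi_R$ (equivalently, of
its inverse) tends to the uniform distribution on all $d!$ permutations as $\ell \to \infty$.

\section{Proof ingredients}
\label{sec:toolbox}

\subsection{A formula for the reflections}

\begin{lemma}\label{lem:reflections}
(i) Let $r > 0$. Then $c(r-1)$ and $c(r)$ differ in exactly one position $h$. If $r$ is odd, then
$h = d-1$; if $r$ is even, then $h = k(r) = k(r-1) < d-1$.

(ii) For odd $r$ we have $m(r) = c(r) \oplus e_{d-1}$, and for even $r$ we have
$m(r) = c(r) \oplus e_{d-1} \oplus e_{k(r)}$.
\end{lemma}
\begin{proof}
Let $h$ be the position of the last 1 in $r$. The ranks $r$ and $r-1$ agree before position $h$, and
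from there on they read $10\ldots0$ and $01\ldots1$. This gives (i). For $r > 0$, part (ii) is (i)
substituted in the definition of~$m$. For $r = 0$ we have $k(r) = d-1$, and both sides are zero.
\end{proof}

\subsection{A card game that computes addresses}
\label{sec:game}
The game on a point $p \in U$ uses a switch $s \in \{0,1\}$, initially 0; two piles, numbered 0 and 1
and initially empty; and cards $0,\ldots,d-1$, where card $i$ initially has value $p_i$. To
\emph{play} a card of value $x$, do the following:
\begin{enumerate}
\item flip the switch if $x > \half$, leave it if $x < \half$, and choose freely if $x = \half$;
\item write down the digit $s$, and put the card on top of pile $s$;
\item change the value of the card to $T(x) = \min(2x,\,2-2x)$.
\end{enumerate}
In the first round, play cards $0,\ldots,d-1$ in order. At the start of each later round, pick up both
piles; let $A$ be the contents of pile $1-s$ and $B$ the contents of pile $s$. The round consists of:
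\begin{center}
\emph{flip the switch; \ play the cards of $A$; \ flip the switch; \ play the cards of $B$.}
\end{center}
Both $A$ and $B$ are played from top to bottom, and both flips are made even if $A$ is empty. A
\emph{run} is an infinite execution of the game, and its \emph{output} is the string of digits written
down. Table~\ref{tab:example} shows an example.

\begin{table}
\caption{Three rounds of the game on $(\frac23,\frac25,0)$. Bullets mark the flips before $A$ and $B$.
The output begins with $111\;101\;000$. Erasing the columns of card~2 gives the game on
$(\frac23,\frac25)$, whose output begins with $11\;01\;00$.}
\label{tab:example}
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc|ccccc|ccccc}
\hbox{card}  & 0 & 1 & 2 & \bullet & \bullet & 2 & 1 & 0 & \bullet & 1 & \bullet & 0 & 2 \\
\hbox{value} & \frac23 & \frac25 & 0 & & & 0 & \frac45 & \frac23 & & \frac25 & & \frac23 & 0 \\
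\hline
\hbox{switch afterwards} & 1 & 1 & 1 & 0 & 1 & 1 & 0 & 1 & 0 & 0 & 1 & 0 & 0
\end{array}\]
\end{table}

To \emph{mirror} a card means to replace its value $x$ by $1-x$. This exchanges flipping and not
flipping in step~1, and it has no other effect, because $T(1-x) = T(x)$. In other words:
\begin{equation}\label{eq:flip}
\hbox{\emph{flipping the switch just before a card is played is equivalent to mirroring that card.}}
\end{equation}

\begin{lemma}\label{lem:game}
The outputs of the runs on $p$ are exactly the addresses of $p$.
\end{lemma}
\begin{proof}
The first round writes $r$ if and only if the cards that flip the switch are the cards $i$ with
$c_i(r) = 1$. The rules permit this if and only if $p \in S(r)$. Suppose that $r$ has been written, and
let $p = \tau(r)(q)$. We claim that the game continues as a new game on $q$, up to renumbering the
cards.

We have $s = r_{d-1}$, so $A$ followed by $B$ lists the cards in the order $\inv{a}(r)$. The first of
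them is card $k(r)$, and the top of $B$ is card $d-1$. Card $i$ is in position $a_i(r)$, and
by~\eqref{eq:tau} its value $T(p_i)$ equals $q_{a_i(r)}$ if $m_i(r) = c_i(r)$, and $1 - q_{a_i(r)}$
otherwise. By Lemma~\ref{lem:reflections}(ii), the list of values therefore turns into
$q_0,\ldots,q_{d-1}$ if we mirror the top card of $B$ and, when $s = 0$, also mirror the first card.
(Two mirrorings of one card cancel.)

By~\eqref{eq:flip}, this is just what the two flips of the second round do. The flip before $B$
mirrors the top card of $B$. The opening flip resets the switch to 0 when $s = 1$; when $s = 0$, it is
equivalent to leaving the switch at 0 and mirroring the first card. So the second round amounts to
playing $q_0,\ldots,q_{d-1}$ with the switch starting at 0, which proves the claim.

By induction on $\ell$, the first $\ell$ rounds can write $R$ if and only if $p \in S(R)$. Since the
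digits written determine the choices made, the lemma follows.
\end{proof}

\section{Properties of the harmonious Hilbert curves}
\label{sec:hilbert}

\begin{theorem}[Haverkort]\label{th:main}
The curves $f_1, f_2, \ldots$ are interdimensionally consistent. Each of them is a vertex-continuous,
2-regular, order-preserving mono-curve and has neutral orientation.
\end{theorem}

Here \emph{2-regular order-preserving mono-curve} means that the curve is generated by a single rule,
which splits the cube into $2^d$ equal subcubes and places an unreversed copy of the curve in each.
This holds by construction. We prove the other three properties in turn.

\subsection{Proof of vertex-continuity}
\label{sec:continuity}
As in~\cite{Harmonious}, we compute where the curve enters and leaves each subcube. Call $\tau(r)(0)$
the \emph{entrance} and $\tau(r)(e_0)$ the \emph{exit} of $S(r)$. By~\eqref{eq:tau}, these points are
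$\half(c(r) + m(r))$ and $\half(c(r) + (m(r) \oplus e_{k(r)}))$. For binary strings $c$ and $v$, let
$[c,v] = \half(c + (c \oplus v))$; this is $c$ with $\half$ substituted in the positions where $v$ has
a~1. Lemma~\ref{lem:reflections}(ii) gives:
\[\begin{array}{l|ll}
 & \hbox{entrance} & \hbox{exit} \\ \hline
r \hbox{ even} & [c(r),\, e_{d-1} \oplus e_{k(r)}] & [c(r),\, e_{d-1}] \\
r \hbox{ odd}  & [c(r),\, e_{d-1}] & [c(r),\, e_{d-1} \oplus e_{k(r)}]
\end{array}\]
By Lemma~\ref{lem:reflections}(i), the exit of $S(r-1)$ and the entrance of $S(r)$ have $\half$ in the
same positions, including the only position where $c(r-1)$ and $c(r)$ differ. So they are the same
point, say $g$. The first and the last rank have $k(r) = d-1$ and locations $0$ and $e_0$, so the table
also shows that $\tau(0\ldots0)$ fixes $0$ and $\tau(1\ldots1)$ fixes~$e_0$.

Any two consecutive cells are given by a common prefix $R$, followed in one case by some rank $r-1$ and
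then only ones, and in the other case by $r$ and then only zeros. Both cells therefore contain
$\tau(R)(g)$. \qed

\subsection{Proof of interdimensional consistency}
\label{sec:consistency}
Let $d'$, $d$, $\mu$ and $\inv{f'}$ be as in Definition~\ref{def:consistent}. For each
$p \in [0,1]^{d'}$, fix a binary expansion $0.w(p)$ of $\inv{f'}(p)$. By Lemma~\ref{lem:game}, $w(p)$
is the output of a run on~$p$.

Now play the game on $\lift(p)$, making the same choices. There are $d - d'$ extra cards of value~0.
Since $T(0) = 0$, \emph{the extra cards never flip the switch}, and their presence in a pile does not
change the relative order of the other cards. If we ignore them, we therefore see the run on $p$, move
for move. So the new output $W(p)$ turns into $w(p)$ when the digits written by extra cards are erased.
By Lemma~\ref{lem:game}, $W(p)$ is an address of $\lift(p)$. We set $\inv{f}(\lift(p)) = 0.W(p)$, and
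complete $\inv{f}$ to a valid ordering of $f_d$ by choosing any preimage for each remaining point.

Suppose $\inv{f'}(p) < \inv{f'}(q)$. Then $p \neq q$, so $0.W(p) \neq 0.W(q)$. Consider the first digit
in which $W(p)$ and $W(q)$ differ. In any run, the digits written so far determine which card is played
next and in what state it finds the switch. Hence, up to and including this digit, both runs play the
same cards, and these find the switch in the same states. The differing digit is not written by an
extra card, because an extra card only copies the switch. After erasing, it is therefore the first
digit in which $w(p)$ and $w(q)$ differ, so it is 0 for $p$ and 1 for $q$. Thus $0.W(p) < 0.W(q)$.

This proves one implication in~\eqref{eq:goal}. The other follows by exchanging $p$ and $q$, since
$\inv{f'}$ is injective. \qed

\begin{inset}
\caption{Where did the case analysis go?}
\footnotesize
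The point $(\frac23,\frac25,0)$ of Table~\ref{tab:example} lies on a face through the origin. However,
one step of the recursion takes it to $\tau(111)^{-1}(\frac23,\frac25,0) = (1,\frac45,\frac23)$, which
lies on no such face: the reflection $e_{d-1}$ of Lemma~\ref{lem:reflections}(ii) has landed on the
inserted coordinate. Without that coordinate, it would have landed on another one. A proof that
compares the transformations in two dimensions directly has to keep track of all such displaced
reflections.

In the game, this reflection is the flip before $B$. It takes place regardless of which card is on top
of $B$, so inserting a card displaces nothing, and a zero remains a zero.
\end{inset}

\subsection{Proof of neutral orientation}
Regard $\pi_R$ as the list $\pi_R(0),\ldots,\pi_R(d-1)$. Appending the rank 0 to $R$ reverses this
list. Appending the rank $e_i$, for $i < d-1$, moves the entry in position $i$ to the front and
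reverses the others. So by appending two ranks, either $0,0$ or $0,e_i$, we can bring any entry to the
front while keeping the others in order. With exactly $d$ such moves we can reach any desired list:
bring its entries to the front from last to first. Hence a block of $2d$ random ranks yields each
permutation with probability at least $2^{-2d^2}$.

We finish with Doeblin's classical argument. Let $\delta = d!\,2^{-2d^2}$. The permutation of a block
can be sampled by drawing from the uniform distribution with probability $\delta$, and from some other
distribution otherwise. A product of independent random permutations is uniform as soon as one factor
is. For $\ell$ random ranks, the probability of any given value of $\pi_R$ therefore differs from
$1/d!$ by at most $(1-\delta)^{\lfloor \ell/(2d) \rfloor}$, which tends to zero. This completes the
proof of Theorem~\ref{th:main}. \qed

\section{Back faces and tie-breaking}
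\label{sec:extras}

\paragraph{Back faces}
Haverkort's induction also shows that, for $i < d-1$, the facet on which coordinate $i$ equals 1 is
traversed in the order of a mirror image of $f_{d-1}$. We did not need this, but it is easily
recovered.

\begin{corollary}
Let $d' = d-1$ and $0 \leq i < d-1$. For the harmonious Hilbert curves, the condition of
Definition~\ref{def:consistent} also holds with $\lift(p)$ replaced by
$(p_0,\ldots,p_{i-1},\,1,\,1-p_i,\,p_{i+1},\ldots,p_{d-2})$.
\end{corollary}
\begin{proof}
The extra card flips the switch in the first round, and from then on it has value $T(1) = 0$.
By~\eqref{eq:flip}, this flip followed by the card of value $1-p_i$ acts as a card of value $p_i$. So
any run on $p$ can again be reproduced, with additional digits written by the extra card. That card
behaves in the same way in all runs, so it cannot write the first digit in which two outputs differ.
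The rest of Section~\ref{sec:consistency} is unchanged.
\end{proof}

\paragraph{Tie-breaking}
Definition~\ref{def:consistent} lets us choose $\inv{f}$, whereas an implementation must fix it in
advance. The rule used in~\cite{Harmonious} gives each $p \in [0,1)^d$ its \emph{upper address}: on
every level, it selects the cell that contains $p + (\eps,\ldots,\eps)$ for all sufficiently small
$\eps > 0$. Whether the curves are consistent under this particular rule was left
unresolved~\cite[Section~7]{Harmonious}.

\begin{corollary}\label{cor:ties}
If $\inv{f'}$ and $\inv{f}$ are given by upper addresses, then~\eqref{eq:goal} holds for all $\mu$ and
all $p, q \in [0,1)^{d'}$.
\end{corollary}
\begin{proof}
Fix $\ell$. For sufficiently small $\eps > 0$, no coordinate of $p + (\eps,\ldots,\eps)$ is a multiple
of $2^{-\ell}$. The first $\ell$ rounds on that point then offer no choices, and by
Lemma~\ref{lem:game} they write the first $\ell$ ranks of the upper address of $p$. As $T$ is
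continuous, the same flips are permitted in the game on $p$. So, in any dimension, the upper address of
$p$ is the output of the run in which card $i$ flips the switch in round $j$ if and only if
$T^{j-1}(p_i + \eps) > \half$ for all sufficiently small $\eps > 0$. This rule does not refer to the
other cards. Hence, if $w(p)$ in Section~\ref{sec:consistency} is the upper address of $p$, then
$W(p)$ is the upper address of $\lift(p)$.
\end{proof}

\section{Remaining questions}
\label{sec:discussion}

\paragraph{Implementations}
Corollary~\ref{cor:ties} is a statement about the tie-breaking rule; we have not verified the
pseudocode in~\cite{Harmonious}. The game is itself an algorithm, with a constant number of arithmetic
and stack operations per digit. When it is used to compare two points, all coordinates that are zero
in both points can be dropped beforehand. It would be interesting to see how much this helps on sparse
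data.

\paragraph{Uniqueness}
Haverkort conjectured that no other family of vertex-continuous 2-regular mono-curves is
interdimensionally consistent~\cite[Section~7]{Harmonious}. Our proof does not address this. It does
suggest a first step: must every such family arise from a game in which cards of value zero have no
effect?

\begin{thebibliography}{10}

\bibitem{Alber}
J.~Alber and R.~Niedermeier.
On multidimensional curves with Hilbert property.
\emph{Theory of Computing Systems}, 33(4):295--312, 2000.

\bibitem{Butz}
A.~R. Butz.
Alternative algorithm for Hilbert's space-filling curve.
\emph{IEEE Transactions on Computers}, 20(4):424--426, 1971.

\bibitem{Faloutsos}
C.~Faloutsos.
Multiattribute hashing using Gray codes.
In \emph{Proc.\ ACM SIGMOD Conference}, pages 227--238, 1986.

\bibitem{Harmonious}
H.~Haverkort.
Harmonious Hilbert curves and other extradimensional space-filling curves.
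arXiv:1211.0175, 2012.

\bibitem{Haverkort3D}
H.~Haverkort.
How many three-dimensional Hilbert curves are there?
arXiv:1610.00155, 2016.

\bibitem{Sixteen}
H.~Haverkort.
Sixteen space-filling curves and traversals for $d$-dimensional cubes and simplices.
arXiv:1711.04473, 2017.

\bibitem{Haverkort4D}
H.~Haverkort and F.~van Walderveen.
Four-dimensional Hilbert curves for R-trees.
\emph{ACM Journal of Experimental Algorithmics}, 16, 2011.

\bibitem{Hilbert}
D.~Hilbert.
\"Uber die stetige Abbildung einer Linie auf ein Fl\"achenst\"uck.
\emph{Mathematische Annalen}, 38:459--460, 1891.

\bibitem{Peano}
G.~Peano.
Sur une courbe, qui remplit toute une aire plane.
\emph{Mathematische Annalen}, 36:157--160, 1890.

\bibitem{Skilling}
J.~Skilling.
Programming the Hilbert curve.
\emph{AIP Conference Proceedings}, 707:381--387, 2004.

\end{thebibliography}

\end{document}
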